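\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the sharp inequality for sums of Green potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pritsker's sharp inequality for the infima of Green
potentials, and of the representation theorem behind it, for arbitrary domains
and without regularity assumptions. The proof goes through a stronger
inequality that has no additive constant. We also determine when the
representing measure has unit mass, and obtain a sharp estimate for Blaschke
products that does not involve their degrees.
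\end{abstract}

\section{Sums of Green potentials} \label{sec1}

Let $G\subset\ov{\C}$ be a domain with Green function $g(z,\zeta)$, and write
\[
U^{\nu}(z):=\int g(z,\zeta)\,d\nu(\zeta),\quad z\in G,
\]
for the potential of a positive Borel measure $\nu$ on $G$. We call a family of
such measures $\nu_1,\ldots,\nu_m$ \emph{normalized} if they have compact
supports in $G$ and their masses add up to $1$. Given a compact set
$E\subset G$ of positive logarithmic capacity, Pritsker \cite{Pr2} found a
sharp inequality of the form
\begin{equation} \label{AB}
\sum_{k=1}^m \inf_E U^{\nu_k} \ge A + B\, \inf_E \sum_{k=1}^m U^{\nu_k},
\end{equation}
valid for all $m$ and all normalized families. Our purpose is to simplify its
proof.

Let $\mu_E$ be the Green equilibrium measure of $E$, and let
$V_E\in(0,\infty)$ be its energy. We only need to know that $\mu_E$ is a unit
measure on $E$ satisfying Frostman's conditions
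\begin{equation} \label{Fr}
U^{\mu_E} \le V_E \ \text{ in } G, \qquad U^{\mu_E} = V_E \ \text{ q.e. on } E,
\end{equation}
see \cite[Theorem II.5.11]{ST}. Here q.e.\ means outside a set of zero
capacity. By Fubini's theorem,
\begin{equation} \label{upper}
\inf_E U^{\nu} \le \int U^{\nu}\,d\mu_E = \int U^{\mu_E}\,d\nu \le V_E\,\nu(G).
\end{equation}
The constants in Pritsker's inequality come from the function
\[
u_E(z):=\min_{\zeta\in E} g(z,\zeta),\quad z\in G.
\]
In his terminology, $e^{-u_E}$ is the farthest-point pseudohyperbolic distance
function of $E$. The two main results of \cite{Pr2} are as follows.

\begin{theorem}[Pritsker] \label{thm1.1}
For every compact set $E\subset G$ with at least two points, there is a
positive measure $\sigma_E$ on $G$ such that
\[
u_E=U^{\sigma_E} \ \text{ in } G \qquad\text{and}\qquad \sigma_E(G)\le 1.
\]
When $G$ is simply connected, $\sigma_E(G)<1$ and $\supp\sigma_E$ accumulates
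on $\partial G$. When $E=\ov H$ for a Jordan domain $H$, the support of
$\sigma_E$ meets $H$.
\end{theorem}

\begin{theorem}[Pritsker] \label{thm1.2}
If $E\subset G$ is compact and has positive capacity, then every normalized
family satisfies
\begin{equation} \label{main}
\sum_{k=1}^m \inf_E U^{\nu_k} \ge C_E + \sigma_E(G)\, \inf_E \sum_{k=1}^m U^{\nu_k},
\qquad C_E:=\int u_E\,d\mu_E - V_E\,\sigma_E(G).
\end{equation}
No larger constant independent of $m$ can take the place of $C_E$.
\end{theorem}

The statement in \cite{Pr2} has ``smaller'' for ``larger''; the version above
is the one proved there. We obtain Theorem \ref{thm1.2} from a stronger result,
in which the inequality is homogeneous and requires no normalization.

\begin{theorem} \label{thm1.3}
Let $E\subset G$ be a compact set of positive capacity, and put
\[
\kappa_E:=\frac{1}{V_E}\int u_E\,d\mu_E.
\]
Then $0<\kappa_E\le\sigma_E(G)$, and all nonnegative superharmonic functions
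$v_1,\ldots,v_m$ in $G$ satisfy
\begin{equation} \label{hom}
\sum_{k=1}^m \inf_E v_k \ge \kappa_E\, \inf_E \sum_{k=1}^m v_k.
\end{equation}
Moreover, for every $\eps\in(0,1)$ there is a normalized family such that
\begin{equation} \label{ext}
\inf_E \sum_{k=1}^m U^{\nu_k} \ge (1-\eps)V_E
\qquad\text{and}\qquad
\sum_{k=1}^m \inf_E U^{\nu_k} \le \kappa_E V_E+\eps(1+V_E).
\end{equation}
\end{theorem}

The method of representing a farthest-point distance by a potential, and then
applying Fubini's theorem, is due to Boyd \cite{Bo}. It was developed for
polynomials in \cite{Pr1}, for logarithmic potentials in \cite{PS}, and for
Riesz potentials in \cite{PSW}. We keep this starting point, as well as the
arguments of \cite{Pr2} for the existence and the support of $\sigma_E$. The
three technical parts of the proof in \cite{Pr2} are replaced as follows.

First, the mass of $\sigma_E$ is estimated in \cite{Pr2} by exhausting $G$ with
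regular compact sets and using the boundary behavior of the Martin kernel. We
observe that the Fubini step, which is needed anyway, extends to all
nonnegative superharmonic functions. Both mass estimates then follow in one
line from bounded harmonic test functions.

Second, \cite{Pr2} uses a lemma of Bernstein--Walsh type, proved from the
boundary values of Green potentials. For \eqref{hom} it is enough to have the
classical minimality of the equilibrium potential, which we verify in a few
lines without reference to $\partial G$.

Third, sharpness is proved in \cite{Pr2} from the asymptotics of the energies,
the potentials and the distribution of Green Fekete points. We instead cut
$\mu_E$ into finitely many pieces. Pritsker and Saff \cite{PS} did this for
logarithmic potentials on regular sets, but returned to Fekete points for
general sets. We handle all irregular points with one additional measure of
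mass $\eps$, by the familiar device of adding a small potential that is
infinite on a polar set. Thus Theorems \ref{thm1.1}--\ref{thm1.3} are proved
with no discrete energy problem and no weak* limits.

It was conjectured in \cite{Pr2} that $\sigma_E(G)<1$ in Theorem \ref{thm1.1}
for every domain $G$. Our mass estimate also settles this question. The
following result is not used in the other proofs.

\begin{theorem} \label{thm1.4}
In Theorem \ref{thm1.1}, we have $\sigma_E(G)=1$ if and only if $E$ consists of
two points symmetric in a circle $\Gamma\subset\ov\C$ such that
$\partial G\setminus\Gamma$ has zero capacity and $\Gamma\setminus G$ has zero
length.
\end{theorem}

Hence the conjecture is true whenever $E$ has at least three points, and in
particular in the setting of Theorem \ref{thm1.2}. It fails for
$E=\{0,\infty\}$ and $G=\ov\C\setminus K$, where $K$ is a compact subset of the
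unit circle with zero length and positive capacity, such as the image of the
ternary Cantor set under $t\mapsto e^{it}$.

\section{Blaschke products} \label{sec2}

Let $G$ be the unit disk $D$, and write $\|f\|_E:=\sup_E|f|$. Since
\eqref{hom} involves no masses, it gives an estimate for products that involves
no degrees.

\begin{theorem} \label{thm2.1}
Let $E\subset D$ be a compact set of positive capacity. If $f_1,\ldots,f_m$ are
analytic and bounded by $1$ in $D$, then
\begin{equation} \label{prod}
\prod_{k=1}^m \|f_k\|_E \le \Bigl\| \prod_{k=1}^m f_k \Bigr\|_E^{\kappa_E}.
\end{equation}
The exponent cannot be increased. In fact, there are Blaschke factors
$B_{k,n}$ such that
\begin{equation} \label{lims}
\Bigl(\prod_{k=1}^n \|B_{k,n}\|_E\Bigr)^{1/n}\to e^{-\kappa_E V_E}
\qquad\text{and}\qquad
\Bigl\|\prod_{k=1}^n B_{k,n}\Bigr\|_E^{1/n}\to e^{-V_E}
\end{equation}
along a sequence of integers $n\to\infty$.
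\end{theorem}

By \eqref{upper}, a Blaschke product of degree $n$ has norm at least
$e^{-nV_E}$ on $E$. Since $\kappa_E\le\sigma_E(D)$, we obtain for finite
Blaschke products $B_k$ of total degree $n$ that
\[
\prod_{k=1}^m \|B_k\|_E \le \Bigl\| \prod_{k=1}^m B_k \Bigr\|_E^{\kappa_E}
\le e^{-nC_E}\Bigl\| \prod_{k=1}^m B_k \Bigr\|_E^{\sigma_E(D)}.
\]
This recovers Theorem 2.1 of \cite{Pr2}, whose sharpness follows from
\eqref{lims}.

For example, let $E=\{z:|z|\le r\}$, $0<r<1$. Then $\mu_E$ is the normalized
arclength on $|z|=r$, $V_E=\log(1/r)$, and
$u_E(z)=\log\frac{1+r|z|}{r+|z|}$. The best exponent in \eqref{prod} is
therefore
\[
\kappa_E=\log\frac{1+r^2}{2r}\Big/\log\frac1r.
\]

\section{Proofs} \label{sec3}

We drop the subscript $E$ from $u_E,\sigma_E,\mu_E,V_E$ and $\kappa_E$. After a
M\"obius transformation, we may assume that $G\subset\C$ whenever convenient.
Superharmonic functions, potentials included, are not identically $+\infty$.
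Recall that $g:G\times G\to(0,+\infty]$ is symmetric and continuous. Besides
\eqref{Fr}, the proofs of Theorems \ref{thm1.1}--\ref{thm1.3} rely on two
textbook facts of potential theory.
\begin{itemize}
\item[(R)] Let $p$ be a Green potential in $G$. A superharmonic function $v$
with $0\le v\le p$ is the Green potential of its Riesz measure
$-\Delta v/(2\pi)$, and a subharmonic function $w\le p$ satisfies $w\le 0$.
See the Riesz decomposition in \cite[Chapter 4]{AG}.
\item[(P)] If $Z\subset\C$ is an $F_\sigma$ set of zero capacity, then some
superharmonic function in $\C$ equals $+\infty$ on $Z$; see
\cite[Section 3.5]{Ra}.
\end{itemize}
The second fact is the usual source of the generalized maximum principle, which
is used in \cite{Pr2}.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
The function $u$ is positive and continuous because $E$ is compact, and it is
finite because $E$ has two points. For each $z\in G$, one of the superharmonic
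functions $g(\cdot,\zeta)\ge u$, $\zeta\in E$, agrees with $u$ at $z$, so $u$
inherits the mean value inequality at $z$. Thus $u$ is superharmonic, and
$u=U^\sigma$ by (R).

We claim that every nonnegative superharmonic function $v$ in $G$ satisfies
\begin{equation} \label{key}
\int v\,d\sigma\le \inf_E v.
\end{equation}
Indeed, the functions $\min(v,nu)$ increase to $v$, and they are potentials
$U^{\tau_n}$ by (R). For $\zeta\in E$,
\[
\int U^{\tau_n}\,d\sigma=\int u\,d\tau_n\le \int g(z,\zeta)\,d\tau_n(z)
=U^{\tau_n}(\zeta)\le v(\zeta),
\]
and \eqref{key} follows by monotone convergence.

If $h$ is harmonic in $G$ and $0\le h\le 1$, then \eqref{key} gives
\begin{equation} \label{mass}
\sigma(G)=\int h\,d\sigma+\int(1-h)\,d\sigma\le 1+h(a)-h(b),\quad a,b\in E.
\end{equation}
Hence $\sigma(G)\le1$, with strict inequality as soon as some bounded harmonic
function is nonconstant on $E$. For simply connected $G$, the real or the
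imaginary part of a conformal map onto $D$ is such a function.

For the support we argue as in \cite{Pr2}. Suppose that $\sigma(W)=0$ for a
domain $W\subset G$, so that $u$ is harmonic in $W$. For a suitable
$\zeta\in E$, the nonnegative superharmonic function $g(\cdot,\zeta)-u$ has a
zero in $W$. By the minimum principle,
\begin{equation} \label{touch}
u=g(\cdot,\zeta)\quad\text{in } W.
\end{equation}
If $E=\ov H$, then $W=H$ is impossible, as continuity would give
$u(\zeta)=+\infty$. If $G$ is simply connected and $\supp\sigma$ is compact in
$G$, we may assume by conformal invariance that $G=D$ and $W=\{r<|z|<1\}$. The
mean of $g(\cdot,t)$ over $|z|=R$ equals $\log(1/R)$ for $|t|<R$. Averaging
\eqref{touch} over this circle, with $R$ close to $1$, we get $\sigma(D)=1$,
a contradiction.
\end{proof}

The next lemma is the classical minimality property mentioned in Section
\ref{sec1}.

\begin{lemma} \label{min}
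Let $E\subset G$ be a compact set of positive capacity, and let $p:=U^\mu/V$.
If $v\ge0$ is superharmonic in $G$, and $v\ge t$ on $E$ for some
$t\in[0,\infty)$, then $v\ge tp$ in $G$.
\end{lemma}

\begin{proof}
The function $w:=\max(tp-v,0)$ is subharmonic in $G\setminus E$, where $p$ is
harmonic. Since $p\le1$, we have $0\le w\le\max(t-v,0)$, and the last function
is upper semicontinuous and vanishes on $E$. Hence $w$ vanishes and is
continuous at each point of $E$, and the mean value inequality is trivial
there. Thus $w$ is subharmonic in $G$. As $w\le tp$, we have $w=0$ by (R).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1.2} and \ref{thm1.3}]
Clearly $\kappa>0$, and Fubini's theorem gives
$\kappa=\int p\,d\sigma\le\sigma(G)$. Let $v:=\sum_k v_k$. For every finite $t$
with $0\le t\le\inf_E v$, we obtain from \eqref{key} and Lemma \ref{min} that
\[
\sum_{k=1}^m\inf_E v_k\ge\int v\,d\sigma\ge t\int p\,d\sigma=\kappa t.
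\]
This proves \eqref{hom}.

We turn to \eqref{ext}. The set $Z:=\{z\in E:U^\mu(z)<V\}$ has zero capacity by
\eqref{Fr}, and it is an $F_\sigma$ because $U^\mu$ is lower semicontinuous.
There is a unit measure $\rho$, compactly supported in $G$, with
$U^\rho=+\infty$ on $Z$. Indeed, restrict the Riesz measure of the function in
(P) to a compact neighborhood of $E$ in $G$. The resulting Green potential
differs from that function by a harmonic function near $E$, so it only remains
to normalize the mass. (If $Z$ is empty, take $\rho=\mu$.)

The open sets $\{\zeta\in G: g(c,\zeta)<u(\zeta)+\eps\}$, $c\in E$, cover $E$.
By compactness, we can split $E$ into disjoint Borel sets
$E_1,\ldots,E_{m-1}$ and choose $c_k\in E$ so that $g(c_k,\cdot)<u+\eps$ on
$E_k$. Consider the normalized family
\[
\nu_k:=(1-\eps)\,\mu|_{E_k},\quad k<m,\qquad \nu_m:=\eps\rho.
\]
Its total potential $(1-\eps)U^\mu+\eps U^\rho$ is at least $(1-\eps)V$ on
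$E\setminus Z$, and is infinite on $Z$. Evaluating $U^{\nu_k}$ at $c_k$ for
$k<m$, and applying \eqref{upper} to $\nu_m$, we also find that
\[
\sum_{k=1}^m\inf_E U^{\nu_k}\le\sum_{k<m}\int_{E_k}(u+\eps)\,d\mu+\eps V
=\kappa V+\eps(1+V).
\]
Theorem \ref{thm1.3} is proved.

For any normalized family, put $S:=\sum_k\inf_E U^{\nu_k}$ and
$T:=\inf_E\sum_k U^{\nu_k}$. Then $S\ge\kappa T$ by \eqref{hom}, and $T\le V$
by \eqref{upper}. Since $C_E=(\kappa-\sigma(G))V$, we have
\[
S-C_E-\sigma(G)\,T=(S-\kappa T)+(\sigma(G)-\kappa)(V-T)\ge0,
\]
which is \eqref{main}. For the families in \eqref{ext}, $T\to V$ and
$S\to\kappa V$ as $\eps\to0$. Both terms on the right then tend to zero, so
$C_E$ cannot be increased.
\end{proof}

This completes the proof of the main results of \cite{Pr2}. For Theorem
\ref{thm1.4}, we use the standard boundary properties of Green functions
\cite[Sections 3.6 and 4.4]{Ra}: $\partial G$ has positive capacity;
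$g(\cdot,\zeta)$ is bounded outside every neighborhood of $\zeta$ and tends to
zero q.e.\ on $\partial G$; and a bounded harmonic function in $G$ that tends
to zero q.e.\ on $\partial G$ vanishes identically.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Suppose that $\sigma(G)=1$. Take any two distinct points of $E$, and move them
to $0$ and $\infty$ by a M\"obius transformation. For fixed
$z\in G\setminus\{0,\infty\}$, the singularities of
\[
h(\zeta):=g(\zeta,z)-g(\zeta,\infty)+\log|\zeta-z|
\]
cancel, so $h$ is bounded and harmonic in $G$. Hence $h(0)=h(\infty)$ by
\eqref{mass}, that is,
\[
g(0,z)-g(0,\infty)+\log|z|
=g(\infty,z)+\lim_{\zeta\to\infty}\bigl(\log|\zeta|-g(\zeta,\infty)\bigr).
\]
Letting $z$ tend to $\partial G$, we see that $\log|z|$ equals a finite
constant q.e.\ on $\partial G$. Thus our two points are symmetric in a circle
$\Gamma$ that contains quasi every point of $\partial G$. There is only one
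such circle, because $\partial G$ has positive capacity and distinct circles
share at most two points. Any two distinct points of $E$ are therefore
symmetric in the same circle $\Gamma$, which forces $E$ to have exactly two
points.

It remains to compute $\sigma(G)$ when $E$ is a pair of points symmetric in a
circle $\Gamma$, and $\partial G\setminus\Gamma$ has zero capacity. We may
assume that $E=\{0,\infty\}$ and that $\Gamma$ is the unit circle. The bounded
harmonic function $g(z,\infty)-g(z,0)-\log|z|$ tends to zero q.e.\ on
$\partial G$, so it vanishes, and
\[
u(z)=g(z,\infty)-\max(\log|z|,0).
\]
The Riesz measure of this function is the restriction of $d\theta/(2\pi)$ to
$\Gamma\cap G$. It has unit mass exactly when $\Gamma\setminus G$ has zero
length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
We may assume that no $f_k$ vanishes identically. Then \eqref{prod} is
\eqref{hom} with $v_k=-\log|f_k|$.

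Let $\nu$ be the sum of the measures in \eqref{ext}. Choose points
$z_{k,n}\in\supp\nu$ so that $\tau_n:=\frac1n\sum_{k=1}^n\delta_{z_{k,n}}$
converges weak* to $\nu$, and let $B_{k,n}$ be a Blaschke factor with zero
$z_{k,n}$. Since $u$ is continuous,
\[
S_n:=-\frac1n\sum_{k=1}^n\log\|B_{k,n}\|_E=\int u\,d\tau_n\to\int u\,d\nu
\le\sum_{k=1}^m\inf_E U^{\nu_k}\le\kappa V+\eps(1+V).
\]
Also put
\[
T_n:=-\frac1n\log\Bigl\|\prod_{k=1}^n B_{k,n}\Bigr\|_E=\inf_E U^{\tau_n}.
\]
The principle of descent states that $\liminf U^{\tau_n}(z_n)\ge U^\nu(z)$
whenever $z_n\to z\in D$. (See \cite[Theorem I.6.8]{ST}; the Green kernel
differs from the logarithmic one by a continuous function.) Applying it along
subsequences to minimum points of $U^{\tau_n}$ on $E$, we get
$\liminf T_n\ge\inf_E U^\nu\ge(1-\eps)V$. On the other hand, $T_n\le V$ and
$S_n\ge\kappa T_n$. Letting $\eps\to0$, with $n=n(\eps)$ sufficiently large,
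we obtain \eqref{lims}.
\end{proof}

\end{document}
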